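\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Res}{Res}
\newcommand{\D}{\Delta}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IT}{\mathbb T}
\newcommand{\IG}{\mathbb G}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
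\newcommand{\CA}{\mathcal A}
\newcommand{\CS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}

\title{A barycenter criterion of K-polystability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Abban--Zhuang estimate becomes an equality after taking the supremum over plt blowups, for every klt pair and every multi-graded linear series. As a consequence, K-polystability and K-semistability of any log Fano pair are characterized by the barycenters of the Okounkov bodies of finitely many algebraic families of flags. This extends a criterion of L.~Wang from flags of toric divisors to complete flags, and needs no torus action.
\end{abstract}

\maketitle

\section{Introduction}

A complex log Fano pair $(X,\D)$ carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{LXZ22}. K-semistability and K-stability are detected by the invariant $\delta(X,\D)=\inf_E A_{X,\D}(E)/S(E)$, see \cite{Fuj19,Li17,BJ20,LXZ22}. One divisor bounds $\delta$ from above, but a lower bound concerns all divisors at once. The standard source of lower bounds is the estimate of Abban and Zhuang \cite{AZ22}, which cuts the dimension down along a flag; see \cite{ACC} for many applications. It is only an inequality, so it leaves open whether suitable flags always exist.

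L.~Wang \cite[Theorem 1.1]{Wan24} showed that a torus action provides some steps at which nothing is lost. Let $r$ be the rank of a maximal torus of $\Aut(X,\D)$, and suppose that the Futaki character of this torus vanishes. Refining the anticanonical ring by $r$ toric divisors gives a linear series $W^{X_r}$ on a pair $(X_r,\D_r)$ of dimension $\dim X-r$. Wang proved that $(X,\D)$ is K-polystable (K-semistable) precisely when $\delta(X_r,\D_r;W^{X_r})>(\ge)\,1$. This is still an infimum over all divisors over $X_r$, and for $r=0$ it is $\delta(X,\D)$ itself. We remove the torus from this theorem and continue the reduction down to dimension zero.

A \emph{flag} is a sequence $X=X_0,X_1,\dots,X_s$ in which $X_i$ is a divisor of plt type over $(X_{i-1},\D_{i-1})$. Here $\D_i$ is the different, and $W^{X_i}$ is the refinement of $W^{X_{i-1}}$, starting from the anticanonical ring. Put
\[
A_i=A_{X_{i-1},\D_{i-1}}(X_i),\qquad S_i=S(W^{X_{i-1}};X_i).
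\]
The flag is \emph{balanced} if $A_i=S_i$ for all $i$. It is \emph{complete} if $s=n:=\dim X$. In that case $(S_1,\dots,S_n)$ is the barycenter of the Okounkov body of $-K_X-\D$ for the flag. An \emph{algebraic flag system} is a finite union of algebraic families of complete flags which, at each step, passes through every closed point (Definition \ref{def:system}). Consider the following condition.

\begin{itemize}
\item[$(\mathrm C_s)$] There are a balanced flag $X_1,\dots,X_s$, an algebraic flag system on $(X_s,\D_s)$ and a number $\lam>1$, such that all the resulting complete flags satisfy $A_i\ge\lam S_i$ for $s<i\le n$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $(X,\D)$ be a log Fano pair and let $r$ be the rank of $\Aut(X,\D)$.
\begin{enumerate}
\item $(X,\D)$ is K-polystable if and only if $(\mathrm C_r)$ holds.
\item $(X,\D)$ is K-semistable if and only if $(\mathrm C_s)$ holds for some $s$.
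\end{enumerate}
If $(\mathrm C_s)$ holds, then $s$ is the rank of the automorphism group of the K-polystable degeneration, and every balanced flag of length $s$ can be used in $(\mathrm C_s)$.
\end{thm}

For toric pairs there is a single flag, and this is the barycenter condition of Wang and Zhu \cite{WZ04}. For $r=0$ it says that every K-stable pair can be proved K-stable by the Abban--Zhuang method.

Theorem \ref{thm:main} combines two results. The first replaces the toric divisors in Wang's theorem by arbitrary balanced ones.

\begin{thm}\label{thm:balanced}
Let $X_1,\dots,X_s$ be a balanced flag over a log Fano pair $(X,\D)$. Then $(X,\D)$ is K-semistable if and only if $\delta(X_s,\D_s;W^{X_s})\ge1$. In that case the inequality is strict if and only if $s$ equals the rank $\rho$ of the automorphism group of the K-polystable degeneration, and the flag extends to a balanced flag of length $\rho$.

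In particular, if $s=r$, then $(X,\D)$ is K-polystable if and only if $\delta(X_r,\D_r;W^{X_r})>1$.
\end{thm}

Wang's flag is balanced when the Futaki character vanishes \cite[Section 4.2]{Wan24}, so this contains \cite[Theorem 1.1]{Wan24}. The second result is the main step, and has no Fano hypothesis.

\begin{thm}\label{thm:exact}
Let $(X,\D)$ be a projective klt pair of positive dimension and let $V$ be a multi-graded linear series on it (Definition \ref{def:series}). For every closed point $x\in X$,
\begin{equation}\label{eq:exact}
\delta_x(X,\D;V)=\sup_F\ \min\Big\{\frac{A_{X,\D}(F)}{S(V;F)},\ \delta(F,\D_F;W^F)\Big\},
\end{equation}
where $F$ runs over the Koll\'ar components over $x$ and $W^F$ is the refinement of $V$. Moreover
\begin{equation}\label{eq:dual}
\delta(X,\D;V)=\sup_{\CS}\ \inf_{X_\bullet\in\CS}\ \min_i\frac{A_i}{S_i},
\end{equation}
where $\CS$ runs over the algebraic flag systems on $(X,\D)$ and the $S_i$ are computed from $V$.
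\end{thm}

\begin{rmk}
The inequality $\ge$ in \eqref{eq:exact} is the Abban--Zhuang estimate. The closest earlier converse known to us is \cite[Theorem 1.4]{Wan24}: the estimate is an equality if $F$ computes the local $\delta$-invariant. This presupposes a divisorial minimizer, which Theorem \ref{thm:exact} does not. We do not claim that the suprema in Theorem \ref{thm:exact} are attained, and we give no explicit bound for the flags.
\end{rmk}

To prove \eqref{eq:exact}, we first find for each $m$ a Koll\'ar component that loses nothing on $m$-basis type divisors. It depends on $m$, so one cannot simply pass to the limit. We show that it can be chosen so that the $S$-invariants of the refinement are approximated uniformly. For this we replace the refinement by a subring whose Proj has bounded degree, and we control the Mather log discrepancies on that variety.

Several ideas come from earlier work. Lemma \ref{lem:uniform} adapts the uniform Fujita approximation of Blum--Jonsson \cite[Section 5]{BJ20} and Blum--Liu \cite{BL22}. Lemma \ref{lem:balanced} combines the argument of \cite[Section 3]{Wan24} with Zhuang's use of connectedness for compatible divisors \cite{Zhu21}. For plt flags and barycenters of Okounkov bodies, see \cite{Fuj23,CFST}.

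Section \ref{sec:prelim} recalls linear series and flags. Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}, and Theorems \ref{thm:main} and \ref{thm:balanced} in Section \ref{sec:criterion}. Section \ref{sec:appl} treats weighted K-polystability.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
The ground field $\Bbbk$ is algebraically closed of characteristic $0$. Boundaries have rational coefficients. The rank of a linear algebraic group is the dimension of a maximal torus.

Let $(X,\D)$ be klt. A prime divisor $F$ over $X$ is of \emph{plt type} if there is a projective birational morphism $\pi:Y\to X$, with $Y$ normal and $F\subset Y$, such that $-F$ is $\pi$-ample and $(Y,\D_Y+F)$ is plt. Here $\D_Y$ is defined by
\[
K_Y+\D_Y+F=\pi^*(K_X+\D)+A_{X,\D}(F)F .
\]
We write $\D_F$ for the different on $F$. If the center $C_X(F)$ is a closed point $x$, then $F$ is a \emph{Koll\'ar component} over $x$. On a curve this means $F=x$. For a $\IQ$-Cartier divisor $D$ on $X$ put
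\[
D^Y=\pi^*D-\ord_F(D)F,\qquad D^F=D^Y|_F .
\]
These operations are linear and preserve effectivity.

We use two standard facts about Koll\'ar components, see \cite{LX20}.
\begin{itemize}
\item[(P1)] On a klt germ, the log canonical threshold of the maximal ideal is computed by a Koll\'ar component.
\item[(P2)] The variety $C_F=\operatorname{Spec}\gr_F\CO_{X,x}$, with the degeneration $\D_C\ge0$ of $\D$, is an orbifold cone over $(F,\D_F)$. For $f\in\CO_{X,x}$ with initial form $\ini f$, the pair $(C_F,\D_C+c\dv(\ini f))$ is lc provided that $c\ord_F(f)\le A_{X,\D}(F)$ and $(F,\D_F+c(\dv f)^F)$ is lc.
\end{itemize}

\subsection{K-stability}
For a log Fano pair put $\FL(v)=A_{X,\D}(v)-S(v)$. The pair is K-semistable if and only if $\FL(E)\ge0$ for all prime divisors $E$ over $X$ \cite{Fuj19,Li17}. Let $(X,\D)$ be K-semistable, and let a torus $\IT$ act faithfully on it.

\begin{itemize}
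\item[(K1)] If $\FL(E)=0$, then $E$ induces a special test configuration with K-semistable central fiber \cite[Theorem 4.1]{BX19}, \cite[Lemma 3.1]{LWX21}.
\item[(K2)] The pair has a unique K-polystable special degeneration, which it shares with all its K-semistable special degenerations. If it is not K-polystable, some $\IT$-invariant divisor $E$ with $\FL(E)=0$ induces a non-product test configuration \cite[Theorems 1.3 and 1.4]{LWX21}.
\item[(K3)] Two $\IT$-invariant valuations with the same restriction to $K(X)^\IT$ are called \emph{twists} of each other. Their values on an eigensection of the anticanonical ring differ by a linear function of its degree and weight. They have the same value of $\FL$, since the Futaki character vanishes. If $(X,\D)$ is K-polystable and $\IT$ is maximal, there is $\gamma>0$ such that every $\IT$-invariant divisorial valuation $v$ has a twist $v'$ with $\FL(v)\ge\gamma S(v')$. See \cite[Appendix A]{XZ20} and \cite[Theorem 1.6]{LXZ22}.
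\end{itemize}

\subsection{Multi-graded linear series and refinements}
Let $(X,\D)$ be a projective klt pair of dimension $d$. Degrees $m$ run over the multiples of a fixed integer, which we take to be $1$ when this is harmless.

\begin{defi}\label{def:series}
Let $L_0,\dots,L_l$ be $\IQ$-Cartier $\IQ$-divisors. A \emph{multi-graded linear series} is a graded algebra $V=\bigoplus_m V_m$ with
\[
V_m=\bigoplus_{\beta\in\IZ^l}V_{m,\beta}\,z^\beta\subset K(X)[z_1^{\pm1},\dots,z_l^{\pm1}],
\]
such that $D_\sigma:=\dv f+mL_0+\sum\beta_iL_i$ is effective for each nonzero homogeneous element $\sigma=fz^\beta$ of $V_m$. We always assume the usual boundedness and bigness conditions, in this form:
\begin{itemize}
\item[(a)] $|\beta|/m$ is bounded on the set where $V_{m,\beta}\ne0$, and $V_0=\Bbbk$;
\item[(b)] $V_m\neq0$ for $m\gg0$, and every $fz^\beta$ is a quotient of two homogeneous elements of some $V_m$.
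\end{itemize}
\end{defi}

Section rings of big divisors are examples. An \emph{$m$-basis type divisor} is $\frac1{m\dim V_m}\sum D_\sigma$, summed over a homogeneous basis of $V_m$. For a prime divisor $E$ over $X$, the numbers $\ord_E D_\sigma$ define a filtration of $V$. A basis is \emph{compatible} with a filtration if every step of the filtration is spanned by part of the basis. Any two filtrations have a common compatible basis.

All filtrations below are multiplicative, nonnegative, linearly bounded and compatible with the multi-grading. We write $S_m$ for the mean jumping number on $V_m$ divided by $m$, and $T$ for the supremum of all normalized jumping numbers. Put $N=d+l$. By \cite[Section 2]{BJ20} and \cite[Section 2]{AZ22}, $\dim V_m/m^N$ has a positive finite limit, $S=\lim S_m$ exists, and
\begin{equation}\label{eq:BJ}
\frac{T}{N+1}\le S\le T,\qquad S_m\le(1+\eps)S\quad\text{for }m\ge m(V,\eps).
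\end{equation}
The bound $m(V,\eps)$ does not depend on the filtration. By positivity of the $\alpha$-invariant \cite{BJ20}, there is $\tau$ with $T(V;E)\le\tau A_{X,\D}(E)$ for all $E$.

Set $\delta(X,\D;V)=\inf_E A_{X,\D}(E)/S(V;E)$, which is $+\infty$ if $d=0$. Restricting to those $E$ with $x\in C_X(E)$ defines $\delta_x$. By \eqref{eq:BJ}, if $\lam<\delta_x$ and $m\gg0$, then $(X,\D+\lam D)$ is klt at $x$ for every $m$-basis type divisor $D$. Likewise $\delta$ is the limit of the minimal log canonical thresholds of $m$-basis type divisors. In particular $\delta$ is unchanged by extension of $\Bbbk$.

Let $F$ be of plt type, with uniformizer $u\in K(X)$. If $\sigma=fz^\beta$ and $j=\ord_Ff$, put
\[
\ini\sigma=(fu^{-j})|_F\cdot z^\beta z_{l+1}^j .
\]
These elements span the \emph{refinement} $W=W^F$. It is a multi-graded linear series on $F$ for the divisors $L_0^F,\dots,L_l^F$ and $L_{l+1}^F:=(\dv u)^F$. We have $\dim W_m=\dim V_m$ and $D_{\ini\sigma}=D_\sigma^F$. The basis type divisors of $W$ are exactly the $D^F$, where $D$ is a basis type divisor of $V$ compatible with $F$. Inversion of adjunction therefore gives the Abban--Zhuang estimate \cite[Theorem 3.2]{AZ22}:
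\begin{equation}\label{eq:AZ}
\delta_x(X,\D;V)\ge\min\Big\{\frac{A_{X,\D}(F)}{S(V;F)},\ \delta(F,\D_F;W)\Big\}\qquad(x\in C_X(F)).
\end{equation}

\subsection{Flag systems}
For a complete flag, attach to a homogeneous $\sigma\in V_m$ the point
\[
\tfrac1m\big(\beta,\ \ord_{X_1}D_\sigma,\ \ord_{X_2}D_\sigma^{X_1},\ \dots\big)\in\IQ^{N}.
\]
The closure of these points is the Okounkov body of the flag. Its volume is $\lim\dim V_m/m^N$, and the points equidistribute in it \cite{KK12}. So the last $d$ coordinates of its barycenter are $S_1,\dots,S_d$.

\begin{defi}\label{def:system}
An \emph{algebraic flag system} $\CS$ on $(X,\D)$ consists of schemes $B_0=\operatorname{Spec}\Bbbk,B_1,\dots,B_d$ of finite type, families $\mathcal X_i\to B_i$ with $\mathcal X_0=X$, and surjective morphisms $B_i\to\mathcal X_{i-1}$. We require $\mathcal X_i$ to be the divisor extracted by a flat family of plt blowups over $B_i$. Its fiber at a closed point $b$ must be a Koll\'ar component of the corresponding fiber of $\mathcal X_{i-1}$, centered at the image of $b$. The members of $\CS$ are the complete flags given by the closed points of $B_d$. For $d=0$ the only member is the empty flag.
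\end{defi}

\section{The exactness of the Abban--Zhuang estimate}\label{sec:exact}

We fix $(X,\D)$, $V$ and $x$ as in Theorem \ref{thm:exact}.

\subsection{Finitely many linear systems}

\begin{lem}\label{lem:finite}
Take finitely many linear systems $U_j$ of effective $\IQ$-Cartier divisors and rational numbers $c_j>0$. Let $\mathcal D$ be the set of divisors $\sum_jc_jD_j$, where $D_j$ is the sum of the members of a basis of $U_j$. Suppose that $(X,\D+D)$ is klt at $x$ for all $D\in\mathcal D$. Then there is a Koll\'ar component $F$ over $x$ such that $(F,\D_F+D^F)$ is lc for every $D\in\mathcal D$ compatible with $F$.
\end{lem}

\begin{proof}
The positive number $\lct_x(X,\D+D;\mathfrak m_x)$ takes finitely many values on the bounded family $\mathcal D$. Let $\gamma$ be its minimum, attained at $D_0$. By (P1) it is computed by a Koll\'ar component $F$ of $(X,\D+D_0)$, which is also one of $(X,\D)$.

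If $D$ is compatible with $F$, then $\ord_FD\ge\ord_FD_0$. Since $(X,\D+D,\mathfrak m_x^\gamma)$ is lc at $x$, it has $F$ as an lc place. Hence $(Y,\D_Y+F+D^Y)$ is lc near $F$, and we conclude by adjunction.
\end{proof}

\subsection{Varieties of bounded degree}
For a nonzero rational top form $\omega$ and a divisorial valuation $w=c\ord_E$, put $a(\omega,w)=c(1+\ord_E\omega)$. If $P$ is a projective variety of dimension $N$, the \emph{Mather log discrepancy} is
\[
\widehat A_P(w)=\min a(dy_1\wedge\dots\wedge dy_N,w),
\]
where the $y_i$ are regular at the center of $w$ on $P$. For any resolution $Q\to P$ we have $A_Q(w)\le\widehat A_P(w)$, because these forms are regular at the center of $w$ on $Q$.

If $P$ is embedded with degree $e$ and homogeneous coordinate ring $B$, then a birational projection onto a hypersurface shows that
\begin{equation}\label{eq:hilb}
\dim B_k\ge e\,(k-e)^N/N!\qquad(k\ge e).
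\end{equation}

\begin{lem}\label{lem:uniform}
Given $N$, $e$ and $\eps>0$, there is $k_0$ with the following property. Let $P\subset\IP^e$ be a variety of dimension $N$ and degree at most $e$, with homogeneous coordinate ring $B$. Then
\[
S(B;w)\le S_k(B;w)+\eps\widehat A_P(w)
\]
for all $k\ge k_0$ and all divisorial valuations $w$.
\end{lem}

\begin{proof}
These varieties form a bounded family. By noetherian induction they have resolutions $Q\to P$ lying in finitely many smooth projective families. Let $H$ be relatively very ample on these families, let $L$ be the pull-back of $\CO_P(1)$, and put $M=K_Q+(N+2)H$.

There are an integer $b$, independent of $P$, and a nonzero section $\theta$ of $bL-M$ such that
\[
\theta\cdot H^0(Q,pL+M)\subset B_{p+b}\qquad\text{for all }p\ge0 .
\]
Indeed, $b'L-M$ has a section for some $b'$ since $L$ is big. Multiply it by a homogeneous element of the conductor of the finite birational extension $B\subset\bigoplus_pH^0(Q,pL)$. Both choices spread out from the geometric generic point of a family, so $b$ is uniform by noetherian induction.

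Write $A=A_Q(w)$. Effective $\IQ$-divisors equivalent to $L$ have multiplicity at most $L\cdot H^{N-1}$ at each point. Hence $T(B;w)\le\tau'A$ with $\tau'$ independent of $P$.

Let $\CF$ be the filtration of $w$ and fix $0\le t<T(B;w)$. Let $v(t)$ be the volume of the graded series $\{\CF^{jt}B_j\}_j$, and let $\mathfrak b_\bullet$ be its sequence of base ideals on $Q$. For an integer $p>0$ put
\[
\mathcal J=\mathcal J(Q,\mathfrak b_\bullet^{\,p}),\qquad U=\theta\cdot H^0\big(Q,\CO_Q(pL+M)\otimes\mathcal J\big)\subset B_{p+b}.
\]
We use three properties of multiplier ideals \cite[Chapters 9 and 11]{Laz04}:
\begin{itemize}
\item $w(\mathcal J)\ge pt-A$;
\item $\CO_Q(pL+M-H)\otimes\mathcal J$ is globally generated, by Nadel vanishing;
\item $\mathfrak b_{jp}\subset\mathcal J^j$ for all $j$, by subadditivity.
\end{itemize}
By the second, $U$ defines a birational map, and the degree of its image is the volume of the moving part of $\CO_Q(pL+M)\otimes\mathcal J$. By the third, and since $M$ is effective, this degree is at least $p^Nv(t)$. It is at most $e(p+b)^N$.

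Let $j=\lfloor k/(p+b)\rfloor$. By the first property, $U^j$ embeds in $\CF^{j(pt-A)}B_k$. We bound $\dim U^j$ by \eqref{eq:hilb}, and note that $N!\dim B_k/k^N\to\deg P$ uniformly in a bounded family. Given $\eta>0$, choosing first $p$ and then $k_0$ large, independently of $P$, $w$ and $t$, we obtain
\[
\frac{\dim\CF^{k((1-\eta)t-\eta A)}B_k}{\dim B_k}\ge(1-\eta)\frac{v(t)}{\deg P}\qquad(k\ge k_0).
\]
Integration in $t$ gives $S_k(B;w)+\eta A\ge(1-\eta)^2S(B;w)$. Since $S(B;w)\le\tau'A$ and $A\le\widehat A_P(w)$, the lemma follows.
\end{proof}

\subsection{Uniform convergence on Koll\'ar components}
For a prime divisor $G$ over $F$ we abbreviate $A_{F,\D_F}(G)$ to $A_F(G)$.

\begin{prop}\label{prop:key}
Assume $d\ge2$ and fix $\lam,\eps>0$. There is a very ample divisor $H$ on $X$ such that the following holds for every $C>0$ and all sufficiently divisible $m$, depending on $C$. Let $F$ be a Koll\'ar component over $x$ with refinement $W$. Suppose that for all prime divisors $G$ over $F$,
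\begin{enumerate}
\item[(i)] $\lam S_m(W;G)\le A_F(G)$;
\item[(ii)] $\ord_G(\Gamma^F)\le C A_F(G)$ for all $\Gamma\in|H|$.
\end{enumerate}
Then $S(W;G)\le S_m(W;G)+\eps A_F(G)$ for all $G$.
\end{prop}

\begin{proof}
Fix $0<\eta<1/2$, small in terms of $N$, $\lam$ and $\eps$. We shall choose integers $m_1$, $m_0$ and the divisor $H$, in this order. None of them will depend on $C$, $m$ or $F$. Let $K=K(F)(z_1,\dots,z_{l+1})$, a field of transcendence degree $N$.

\smallskip
\emph{Step 1. There is $m_1$ such that the quotients of elements of $W_{m_1}$ include a transcendence basis of $K$.}

Let $\CA_1\ni1$ be a finite-dimensional space generating the coordinate ring of an affine neighborhood of $x$, and put $\CA_k=\CA_1^k$. Then $\dim\CA_k\ge k^d/d!$. By (b) there is a nonzero homogeneous $\sigma\in V_q$, for some $q$, such that $V_q$ contains $\sigma\CA_1$ and $\sigma z_1,\dots,\sigma z_l$.

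Let $0\ne f\in\CA_k$, and let $m$ be a large multiple of $2kq$. The subspace
\[
\ini(\sigma^kf)^{m/(2kq)}\cdot W_{m/2}\subset W_m
\]
has dimension $\dim V_{m/2}\ge2^{-N-1}\dim W_m$. Therefore
\[
S_m(W;G)\ge\frac{\ord_G((\dv f)^F)}{2^{N+2}kq}.
\]
We also have $\ord_Ff\le kq\,\tau A_{X,\D}(F)$. Fix an integer $\kappa\ge\max\{2^{N+2}q/\lam,\ q\tau\}$; it does not depend on $k$. By (i) and (P2), the pair
\[
\big(C_F,\ \D_C+\tfrac1{\kappa k}\dv\phi\big)
\]
is lc for every nonzero homogeneous $\phi\in\gr_F\CA_k$.

The same then holds for every nonzero $\phi\in\gr_F\CA_k$. Indeed, the $\IG_m$-action degenerates $\phi$ to its component of highest degree while moving any given point to the vertex, and log canonicity is open in families. Hence $\phi$ has multiplicity at most $d\kappa k$ at each smooth point of $C_F$.

Suppose that $\gr_F\CA_k$ generates a field of transcendence degree less than $d$. At a general point of $C_F$ its elements are then power series in $d-1$ of the local coordinates. The multiplicity bound gives
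\[
k^d/d!\le\dim\gr_F\CA_k\le(d\kappa k+1)^{d-1}.
\]
Fix $k$ so large that this fails. Then $\gr_F\CA_k$ contains a transcendence basis of $K(C_F)=K(F)(z_{l+1})$. Put $m_1=kq$ and $\bar\sigma=\ini\sigma^k$. The space $W_{m_1}$ contains $\bar\sigma\gr_F\CA_k$ and $\bar\sigma z_1,\dots,\bar\sigma z_l$, which proves the claim.

\smallskip
\emph{Step 2. There is $m_0$ such that the ring $B=\bigoplus_kW_{m_0}^k$ satisfies}
\begin{equation}\label{eq:fill}
\lim_{k\to\infty}\frac{\dim B_k}{\dim W_{km_0}}\ge1-\eta .
\end{equation}

After subtracting constants, the transcendence basis of Step 1 is a system of coordinates at a general point of a smooth model of $K$. Let $\nu:K^*\to\IZ^N$ be the lexicographic valuation of these coordinates. Then $\nu(W_{m_1}\setminus0)$ contains a translate of $\{0,e_1,\dots,e_N\}$. So the Okounkov body of $W$ for $\nu$ contains a translate of a fixed simplex. Its volume is $\lim_j\dim V_j/j^N$ by \cite{KK12}. It follows that its diameter is bounded independently of $F$.

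The set $\nu(W_j\setminus0)$ thus consists of $\dim V_j$ lattice points and has diameter $O(j)$. Its convex hull has volume at least $\dim V_j-O(j^{N-1})$, with a constant independent of $F$. If $m_1$ divides $j$, the differences of these points generate $\IZ^N$. By \cite{KK12} again, this volume is then a lower bound for $\lim_k\dim W_j^k/k^N$. So a large multiple $m_0$ of $m_1$ satisfies \eqref{eq:fill}.

The variety $P=\operatorname{Proj}B$ has dimension $N$. Its degree and $\dim B_1$ are bounded independently of $F$. Moreover $K(P)=K$. Otherwise (b) gives elements $\phi,\psi$ of some $W_{jm_0}$ with $\phi/\psi\notin K(P)$. Then $\phi B_k\oplus\psi B_k\subset W_{(k+j)m_0}$, contradicting \eqref{eq:fill}.

\smallskip
\emph{Step 3. A bound for Mather log discrepancies.}

Given $G$, extend $\ord_G$ to the valuation $w$ of $K$ that is monomial in the $z_i$, with $w(z_i)=\ord_G(L_i^F)$. It is divisorial, and
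\begin{equation}\label{eq:shift}
\ord_G D_\phi=w(\phi)+j\ord_G(L_0^F)\qquad\text{for homogeneous }\phi\in W_j .
\end{equation}
We claim that, for a suitable $H$, condition (ii) implies
\begin{equation}\label{eq:mather}
\widehat A_P(w)\le\big(1+(N+1)C\big)A_F(G).
\end{equation}

Choose homogeneous $\sigma_0,\dots,\sigma_N\in V_{m_0}$ such that $\ini\sigma_0$ minimizes $w$ on $B_1$ and the $y_i=\ini\sigma_i/\ini\sigma_0$ are algebraically independent. The $y_i$ are regular at the center of $w$ on $P$. Define rational top forms $\omega$ on $X$ and $\bar\omega\neq0$ on $F$ by
\[
\bigwedge_{i=1}^Nd\log\frac{\sigma_i}{\sigma_0}=\omega\wedge\bigwedge_{i=1}^{l}d\log z_i,
\qquad
\bigwedge_{i=1}^Nd\log y_i=\bar\omega\wedge\bigwedge_{i=1}^{l+1}d\log z_i .
\]
Write $\sigma_i/\sigma_0=h_iu^{j_i}z^{\beta_i}$ with $h_i$ a unit along $F$. Then $y_i=h_i|_F\,z_{l+1}^{j_i}z^{\beta_i}$. Comparing the two expressions, we see that $\omega$ has a simple pole along $F$ with residue $\pm\bar\omega$.

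The divisor $J=\dv\omega+\D$ on $X$ is $\IQ$-Cartier, and $J^Y=\dv_Y\omega+\D_Y+F$. By the definition of the different, $J^F=\dv\bar\omega+\D_F$. Hence $1+\ord_G\bar\omega=A_F(G)+\ord_G(J^F)$. As $w$ is monomial in the $z_i$ and an equation of $G$, we get
\begin{align*}
\widehat A_P(w)\le a(dy_1\wedge\dots\wedge dy_N,w)&=\sum_{i=1}^Nw(y_i)+1+\ord_G\bar\omega\\
&\le\sum_{i=1}^N\ord_G(D_{\sigma_i}^F)+A_F(G)+\ord_G(J^F).
\end{align*}

Measure degrees on $X$ in a fixed projective embedding. The form $\omega$ has only simple poles, all supported on the $D_{\sigma_i}$ and the $L_j$. So its polar divisor has degree bounded in terms of $m_0$. Since $\dv\omega\sim K_X$, the same is true of its divisor of zeros. We can therefore choose $H$, depending on $m_0$ but not on the $\sigma_i$, such that each of $J,D_{\sigma_1},\dots,D_{\sigma_N}$ is bounded above by a member of $|H|$. Now (ii) gives \eqref{eq:mather}.

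\smallskip
\emph{Step 4. Conclusion.}

Let $m=km_0$. Filter $B\subset W$ by $\ord_GD_\phi$, and let $S'$ and $S'_m$ be its $S$-invariants, normalized by the degree in $W$. By \eqref{eq:shift} this filtration is a translate of the one defined by $w$ and $\CO_P(1)$. Thus $S'-S'_m=(S(B;w)-S_k(B;w))/m_0$. For $k$ large, independently of $F$ and $G$, Lemma \ref{lem:uniform} and \eqref{eq:mather} give
\[
S'\le S'_m+\eta A_F(G).
\]
By \eqref{eq:hilb} and \eqref{eq:fill} we may also assume that $\dim B_k\ge(1-2\eta)\dim W_m$. Then $(1-2\eta)S'_m\le S_m(W;G)$. Finally \eqref{eq:fill} gives $S(W;G)\le S'+\eta T(W;G)$. Using $T\le(N+1)S$, we obtain
\[
\big(1-(N+1)\eta\big)S(W;G)\le\frac{S_m(W;G)}{1-2\eta}+\eta A_F(G).
\]
Since $S_m(W;G)\le A_F(G)/\lam$, this proves the proposition when $\eta$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

\begin{proof}[Proof of \eqref{eq:exact}]
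The case $d=1$ is the definition, and the inequality $\ge$ is \eqref{eq:AZ}. Let $d\ge2$, and take rational numbers $0<\lam<\lam'<\delta_x$ and $\eps>0$. Let $H$ be given by Proposition \ref{prop:key}. Choose a rational $c>0$ such that $(X,\D+\frac{c}{1-\lam/\lam'}D')$ is lc whenever $D'$ is the sum of a basis of $|H|$.

For $m\gg0$, the pair $(X,\D+\lam'D)$ is klt at $x$ for all $m$-basis type divisors $D$ of $V$. By convexity so is $(X,\D+\lam D+cD')$. Take $m$ sufficiently divisible for $C=1/c$, and apply Lemma \ref{lem:finite} to the systems $V_{m,\beta}$ and $|H|$. The resulting $F$ satisfies (i). It satisfies (ii) because every member of $|H|$ belongs to a basis compatible with $F$. Hence
\[
S(W^F;G)\le(\lam^{-1}+\eps)A_F(G)
\]
for all $G$. Also $A_{X,\D}(F)/S(V;F)\ge\delta_x$. Let $\lam\to\delta_x$ and $\eps\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dual}]
The inequality $\ge$ follows from \eqref{eq:AZ} by induction on $d$.

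For the converse, consider first a family of complete flags over an irreducible base. The $A_i$ are constant on a dense open set. Choose finitely many sections whose values span almost all of the volume of the Okounkov body of the geometric generic flag. Over a dense open set, all the Okounkov bodies contain the polytope so obtained. They are convex and have the same volume, so their barycenters are close to the generic one. By noetherian induction we get:
\begin{itemize}
\item[$(*)$] for each $\eps>0$, the base of any family of complete flags has a finite stratification such that $\min_iA_i/S_i$ varies by less than $\eps$ on the geometric points of each stratum.
\end{itemize}

Let $\lam<\delta(X,\D;V)$. We construct a system with $\inf\min_iA_i/S_i>\lam$ by induction on $d$, over all ground fields at once. By noetherian induction it is enough to construct, for each subvariety $Z\subset X$, the part of the system lying over a dense open subset of $Z$.

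Let $\Bbbk'$ be an algebraic closure of $K(Z)$. The generic point of $Z$ gives a closed point $x$ of $X_{\Bbbk'}$. By \eqref{eq:exact}, there is a Koll\'ar component $F$ over $x$ for which both terms in \eqref{eq:AZ} exceed $\lam$. The induction hypothesis gives an algebraic flag system on $F$ over $\Bbbk'$. For some $\eps>0$, all the resulting flags satisfy $\min_iA_i/S_i>\lam+2\eps$.

These data are of finite type, so they spread out over a variety $B_1$ dominating $Z$. After shrinking $B_1$, the blowups are fiberwise plt and the required maps are surjective. Apply $(*)$ to $B_d$, and remove from $B_1$ the closures of the images of the strata that do not dominate it. Each remaining stratum meets the geometric generic fiber. Hence all remaining flags satisfy $\min_iA_i/S_i>\lam+\eps$.
\end{proof}

\section{A barycenter criterion of K-polystability}\label{sec:criterion}

\subsection{Balanced divisors}
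Call $V$ \emph{anticanonical} if the numerical classes of its $m$-basis type divisors converge to $-(K_X+\D)$.

\begin{lem}\label{lem:balanced}
Let $V$ be an anticanonical series on a projective klt pair $(X,\D)$, and let $F$ be a prime divisor over $X$ with $A_{X,\D}(F)=S(V;F)$. The following are equivalent:
\begin{enumerate}
\item $\delta(X,\D;V)\ge1$;
\item $\delta_x(X,\D;V)\ge1$ for all closed points $x\in C_X(F)$;
\item $F$ is of plt type and $\delta(F,\D_F;W^F)\ge1$.
\end{enumerate}
If $F$ is of plt type, then $W^F$ is anticanonical.
\end{lem}

\begin{proof}
The limit class of $W^F$ is $(-\pi^*(K_X+\D)-S(V;F)F)|_F=-(K_F+\D_F)$, which is the last assertion. Clearly (1) implies (2).

Assume (2). Let $\eps>0$ be small, $m\gg0$, and $D$ an $m$-basis type divisor compatible with $F$. Then $(X,\D+(1-\eps)D)$ is klt near $C_X(F)$, and $F$ has log discrepancy less than $1$ for it. By \cite{BCHM} there is $\pi:Y\to X$ with $F\subset Y$ and $-F$ ample over $X$.

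Let $E\ne F$ be a prime divisor whose center on $Y$ meets $F$. The numbers $\ord_E(D_\sigma^Y)$, maximized over all $\sigma$ with a given initial form, define a nonnegative filtration $\mathcal G$ of $W^F$. A basis compatible with $E$ and $F$ shows that
\[
S(\mathcal G)=S(V;E)-S(V;F)\ord_E(F).
\]
By (2) and the hypothesis on $F$,
\[
A_{Y,\D_Y+F}(E)=A_{X,\D}(E)-A_{X,\D}(F)\ord_E(F)\ge S(\mathcal G).
\]
By (b), some $D_\sigma^Y$ contains the center of $E$. So $T(\mathcal G)>0$, and hence $S(\mathcal G)>0$. Thus $F$ is of plt type. Next, \eqref{eq:BJ} for $W^F$ gives
\[
(1-\eps)\ord_E(D^Y)\le(1-\eps)S_m(\mathcal G)\le S(\mathcal G)
\]
for $m\gg0$, independently of $E$ and $D$. So $(Y,\D_Y+F+(1-\eps)D^Y)$ is lc near $F$, and adjunction gives (3).

Assume (3), and suppose that $A_{X,\D}(E)<S(V;E)$ for some $E$. By \eqref{eq:AZ}, the centers of $E$ and $F$ are disjoint. Take an ample Cartier prime divisor $H\not\supset C_X(F)$ and a rational number $0<c<S(V;H)$. Let $D_m$ and $D'_m$ be $m$-basis type divisors compatible with $F$, the first also with $E$ and the second also with $H$. Then $D'_m\ge cH$ for $m\gg0$.

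Fix a rational $\theta>0$ such that $\frac c2\pi^*H-\theta F$ is ample. Choose rational numbers $0<\eps\ll\eta\ll1$, and then $m\gg0$. Finally choose $\Gamma\sim_\IQ\frac c2H$ with $\ord_F\Gamma=\theta$ and $\Gamma^Y$ general. Put
\[
\Theta=(1-\eps)\big((1-\eta)D_m+\eta(D'_m-cH)\big)+\eta\Gamma .
\]
The class of $-(K_X+\D+\Theta)$ is close to $\frac{\eta c}2H$, so it is ample. Both $E$ and $F$ have negative log discrepancy for $(X,\D+\Theta)$. By (3), the pair $(F,\D_F+\Theta^F)$ is klt, so $(Y,\D_Y+F+\Theta^Y)$ is plt near $F$. Hence $F$ is a connected component of the non-klt locus of the crepant pull-back of $(X,\D+\Theta)$ to $Y$. The center of $E$ lies in another component. This contradicts the Koll\'ar--Shokurov connectedness theorem.
\end{proof}

\subsection{The degeneration attached to a balanced flag}
Let $(X,\D)$ be a K-semistable log Fano pair with a balanced flag $X_1,\dots,X_s$. Put $\IT_i=\IG_m^i$.

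\begin{const}
Regard $\sigma\in H^0(X,-m(K_X+\D))$ as a rational section of $\omega_X^{-m}$. Its divisor is $D_\sigma+m\D$. Given a prime divisor $E$ with uniformizer $u$, write $\sigma=u^a\sigma'$, where $\sigma'$ generates $\omega(E)^{-m}$ at the generic point of $E$. The \emph{leading term} of $\sigma$ is the form $z^a\Res_E(\sigma')(d\log z)^{-m}$ on $E\times\IG_m$. If $E$ induces a special test configuration with parameter $t$, then the central fiber is birational to $E\times\IG_m$ through $z=u/t$, and its anticanonical ring is spanned by the leading terms.

Now take leading terms along $X_1$, then along $X_2\times\IT_1$, and so on. This identifies $W^{X_i}$ with a ring of pluri-anticanonical forms on $X_i\times\IT_i$. A homogeneous element is $\sigma=z^\alpha\sigma'(d\log z_1\wedge\dots\wedge d\log z_i)^{-m}$, where $\sigma'$ is a form on $X_i$. By induction on $i$ and the definition of the different,
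\begin{equation}\label{eq:div}
\dv\sigma'=D_\sigma+m\D_i+M_i(\alpha),
\end{equation}
where $M_i$ is a linear map to $\IQ$-Cartier divisors. Explicitly, $M_{i+1}(\alpha,a)=(M_i(\alpha)-a\dv u)^{X_{i+1}}$.
\end{const}

\begin{lem}\label{lem:degeneration}
For each $i\le s$, the ring $W^{X_i}$ is the anticanonical ring of a K-semistable log Fano pair $(Z_i,\Lambda_i)$. This pair is obtained from $(X,\D)$ by successive special degenerations, and $Z_i$ is $\IT_i$-equivariantly birational to $X_i\times\IT_i$. For a prime divisor $G$ over $X_i$ and $v=\ord_{G\times\IT_i}$,
\begin{equation}\label{eq:FL}
\FL(v)=A_{X_i,\D_i}(G)-S(W^{X_i};G).
\end{equation}
\end{lem}

\begin{proof}
Start with $Z_0=X$, and suppose that $Z_i$ has been constructed. Computing the order of the form $\sigma$ along $G\times\IT_i$ on $Z_i$ and by \eqref{eq:div}, we find
\begin{equation}\label{eq:orders}
v(\sigma)-mA_{Z_i,\Lambda_i}(v)=\ord_GD_\sigma-mA_{X_i,\D_i}(G)+\ord_GM_i(\alpha).
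\end{equation}
Divide by $m$ and average over a homogeneous compatible basis. The mean of $\alpha/m$ tends to $0$, since the Futaki character of $(Z_i,\Lambda_i)$ vanishes. This proves \eqref{eq:FL}.

If $i<s$, it follows that $\FL(X_{i+1}\times\IT_i)=0$. By (K1) this divisor induces a special test configuration, which is $\IT_i$-equivariant. Its central fiber is $(Z_{i+1},\Lambda_{i+1})$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
The first assertion follows by applying Lemma \ref{lem:balanced} $s$ times. Assume now that $(X,\D)$ is K-semistable. We show that the following are equivalent:
\begin{itemize}
\item[(1)] $\delta(X_s,\D_s;W^{X_s})>1$;
\item[(2)] the flag has no balanced extension;
\item[(3)] $(Z_s,\Lambda_s)$ is K-polystable and $\IT_s$ is a maximal torus of its automorphism group.
\end{itemize}
Clearly (1) implies (2).

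Suppose that (3) fails. Then there is a $\IT_s$-invariant divisorial valuation on $Z_s$ with $\FL=0$ that is nontrivial on $K(Z_s)^{\IT_s}=K(X_s)$. It comes either from (K2) or from a larger torus. Its restriction to $K(X_s)$ is a multiple of $\ord_G$ for a prime divisor $G$ over $X_s$ \cite[Lemma 4.1]{BHJ17}. By (K3) and \eqref{eq:FL}, we have $A_{X_s,\D_s}(G)=S(W^{X_s};G)$. By Lemma \ref{lem:balanced}, $G$ is of plt type. So (2) fails.

Assume (3). Given $G$, let $v'$ be the twist of $\ord_{G\times\IT_s}$ provided by (K3), so that
\[
A_{X_s,\D_s}(G)-S(W^{X_s};G)\ge\gamma S(v').
\]
To prove (1), it suffices to bound $S(W^{X_s};G)$ by a fixed multiple of $S(v')$. Fix finitely many homogeneous generators $\sigma_j$ of the anticanonical ring $W^{X_s}$. By \eqref{eq:orders} and (K3), the difference $\ord_GD_\sigma-v'(\sigma)$ is linear in $(m,\alpha)$. Hence it is at most $m\max_j\ord_GD_{\sigma_j}$, and
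\[
S(W^{X_s};G)\le S(v')+\max_j\ord_GD_{\sigma_j}.
\]
On a finite open cover of $X_s$, fix local equations $f$ of Cartier multiples of the $D_{\sigma_j}$. Each $f$ is a quotient of two elements of $W^{X_s}_q$, for some fixed $q$. Thus
\[
\ord_Gf=v'(f)\le qT(v')\le q(n+1)S(v').
\]
This gives the required bound.

By (K2), condition (3) implies $s=\rho$. So every maximal balanced flag has length $\rho$, and (1) holds if and only if $s=\rho$.

It remains to see that $\rho=r$ exactly when $(X,\D)$ is K-polystable. One direction is trivial. If the pair is not K-polystable, apply (K2) to a maximal torus $\IT$. The divisor obtained is nontrivial on $K(X)^\IT$, so $\IT\times\IG_m$ acts with finite kernel on the K-semistable central fiber. Repeating this until a K-polystable pair is reached gives $\rho>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:dual}, a balanced flag of length $s$ can be used in $(\mathrm C_s)$ if and only if $\delta(X_s,\D_s;W^{X_s})>1$. For $s=n$ both conditions hold trivially. By Theorem \ref{thm:balanced}, this happens if and only if $(X,\D)$ is K-semistable and $s=\rho$. A K-semistable pair has a balanced flag of length $\rho$, obtained by extending the empty flag. Finally $\rho=r$ if and only if the pair is K-polystable.
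\end{proof}

\begin{ex}[Cubic surfaces with an $A_2$ point]
Let $X$ be a klt cubic surface with an $A_2$ singularity. It has an equation $xyw=f_3(x,y,z)$ in which $z^3$ has coefficient $1$. Blow up the point $[0:0:0:1]$ with weights $(3,3,2)$. The exceptional curve is
\[
X_1=\{xy=z^3\}\subset\IP(3,3,2),\qquad \D_1=\tfrac23p+\tfrac23p',
\]
where $p=\{x=z=0\}$ and $p'=\{y=z=0\}$. With $X_2=p$ we get $(A_1,A_2)=(2,\frac13)$.

The sections $w,y,x$ of $-K_X$ have values $(0,0)$, $(3,0)$ and $(3,1)$. They span a triangle of area $\frac32=\frac12K_X^2$, which is therefore the Okounkov body. Its barycenter is $(2,\frac13)$, so $(\mathrm C_2)$ holds. Hence $X$ is K-semistable, and it is K-polystable only if it is toric. This fact is known \cite{OSS16}. Here it follows from one flag, with no group action and no examination of the other points of $X$.
\end{ex}

\section{Application: weighted K-polystability}\label{sec:appl}

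Let $\IT$ be a maximal torus of $\Aut(X,\D)$, of rank $r$. Let $g$ be a positive continuous function on the moment polytope whose weighted Futaki character vanishes. Let $X_1,\dots,X_r$ be the toric flag of \cite{Wan24}. For a complete flag extending it, the Okounkov body projects onto the moment polytope. Write $(S_1^g,\dots,S_n^g)$ for its barycenter with respect to the density $g$.

\begin{cor}
The pair $(X,\D)$ is $g$-weighted K-polystable if and only if there are $\lam>1$ and an algebraic flag system on $(X_r,\D_r)$ all of whose members satisfy $A_i\ge\lam S^g_i$ for $r<i\le n$.
\end{cor}

\begin{proof}
Put $V=W^{X_r}$. By \cite[Section 4.2]{Wan24}, weighted K-polystability is equivalent to $\delta^g(X_r,\D_r;V)>1$, where $\delta^g$ is defined with the $g$-weighted mean $S^g$ in place of $S$. So we need \eqref{eq:dual} for $S^g$.

Subdivide the moment polytope into small rational polytopes, and let $V^j\subset V$ be the subseries supported on them. Given $\eps>0$, a fine enough subdivision admits rational numbers $c_j>0$ with
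\[
S^g(V;\cdot)\le\sum_jc_jS(V^j;\cdot)\le(1+\eps)S^g(V;\cdot).
\]
The same inequalities hold for all iterated refinements. It is thus enough to prove Theorem \ref{thm:exact} for $\sum_jc_jS(V^j;\cdot)$.

The estimate \eqref{eq:AZ} holds for such sums, again by inversion of adjunction. For the converse, Proposition \ref{prop:key}, with $\lam c_j$ in place of $\lam$, gives a divisor $H_j$ for each $V^j$. Apply Lemma \ref{lem:finite} to all the systems $V^j_{m,\beta}$ and $|H_j|$ together. The resulting Koll\'ar component $F$ satisfies $\lam\sum_jc_jS_m((V^j)^F;G)\le A_F(G)$, where $(V^j)^F$ is the refinement of $V^j$. It also satisfies the hypotheses of the proposition for every $j$. Summing the conclusions proves \eqref{eq:exact}. The deduction of \eqref{eq:dual} is unchanged, with $(*)$ obtained from the Okounkov bodies of the $V^j$.
\end{proof}

\end{document}
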